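\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\veps}{\varepsilon}
\newcommand{\e}[1]{{(#1)}}
\newcommand{\err}{{\text{\it err}}}
\newcommand{\mb}[1]{\mathbf{#1}}

\title{A Short Proof of the Error Estimates for Reynolds' Lubrication
Approximation and its Higher Order Corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reynolds' approximation is the first term of an expansion of Stokes flow
through a narrow gap in the aspect ratio $\veps$. For two-dimensional
periodic channels, Wilkening bounded the truncation error at every order,
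with constants that depend explicitly on the gap function $h(x)$. In this
paper, we give a short proof of his theorem under the same hypotheses and
with constants that are at least as good at every order. The fluxes are
estimated by an orthogonality relation, the boundary error is removed by an
explicit function, and the pressure is estimated with one test field. The
argument needs no fractional Sobolev norms and no previously known inf-sup
constant. It also shows that the third inverse moment of $h$ can be dropped
from the bound.
\end{abstract}

\noindent\textbf{Key words.} lubrication theory, Stokes flow, thin domain,
truncation error, explicit constants

\smallskip
\noindent\textbf{AMS subject classifications.} 76D08, 35C20, 41A80

\section{Introduction}

Flows in bearings, thin films, and narrow channels are usually computed from
Reynolds' equation \cite{reynolds} instead of the Stokes equations. When the
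gap nearly closes or the wall bends sharply, it is not enough to know that
the modeling error vanishes with the aspect ratio $\veps$. One also needs to
know how the error depends on the shape of the wall. Wilkening \cite{W}
answered this question for periodic channels in two dimensions. Our purpose
is to reach his answer by a shorter route.

\subsection{Previous work}

In 1983, Cimatti \cite{cimatti} justified Reynolds' equation in two
dimensions by an energy estimate for the stream function. Bayada and Chambat
\cite{bayada} proved convergence in three dimensions in 1986, and in 1990
Nazarov \cite{nazarov} estimated the remainder of the expansion at all
orders. These results do not describe the dependence of the error on the
geometry.

In 2007, Wilkening \cite{W} obtained the bounds stated below. His proof
represents the terms of the expansion by rational matrices and weighted
moments of $h$ and its derivatives. The boundary data are measured in a
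weighted $H^{1/2}$ norm, extended by Fourier analysis, and carried back to
the curved domain. The pressure estimate rests on a second paper
\cite{infsup} about the inf-sup constant of the channel, one step of which
is a machine computation of singular values.

Later work includes a second order film model \cite{paloka}, estimates for
bodies near contact \cite{hillairet}, and numerical comparisons of higher
order models \cite{dennis}. We know of no other proof of the theorem of
\cite{W}.

\subsection{Motivation and summary}

Let $T=\mathbb{R}/\mathbb{Z}$, let $V_0$ and $V_1$ be the tangential
velocities of the two walls, and set $V=|V_0|+|V_1|$ and
\begin{equation}
  t_\ell=\frac{1}{\ell!}h^{\ell-1}\partial_x^\ell h,\qquad
  r_k=\Big(\max_{1\le\ell\le2k+2}\|t_\ell\|_\infty^{1/\ell}\Big)^{-1},\qquad
  I_m=\int_0^1h^{-m}\,dx.
\end{equation}
The hypotheses, in force throughout the paper, are
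\begin{equation}\label{eqn:hyp}
  k\ge0,\qquad h\in C^{2k+1,1}(T),\qquad 0<h_0\le h\le1,\qquad
  0<\veps\le r_0/3.
\end{equation}
The main theorem of \cite{W} (Theorem 4.11) concerns the errors made by
truncating the expansion at order $2k$. In the norms of
section~\ref{sec:setup}, it states that the four quantities
\begin{equation}\label{eqn:four}
  \|\psi_\err\|_{2,\veps},\qquad \sqrt3\,|Q_\err|,\qquad
  \big(\|u_\err\|_{1,\veps}^2+\|\veps v_\err\|_{1,\veps}^2\big)^{1/2},\qquad
  \|\omega_\err\|_0
\end{equation}
are at most
\begin{equation}\label{eqn:star}
  (*)=\sqrt{I_1}\,V\left[1+\theta_k\frac{\veps}{r_k}\sqrt{\frac{I_3}{I_1}}
  \right]\left(\frac{\veps}{\rho_kr_k}\right)^{2k+2},
\end{equation}
and that
\begin{equation}\label{eqn:p:W}
  \|p_\err\|_0\le\max\Big(9h_0^{-1/2},\frac94h_0^{-3/2}\Big)
  \big(r_k+r_k^{-1}\big)^2\,(*).
\end{equation}
Here $\rho_k$ and $\theta_k$ are specific computable numbers, independent of
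$h$. We prove a slightly stronger estimate in Theorem~\ref{thm:main}, and
recover this statement, with the same $\rho_k$ and $\theta_k$, in
Corollary~\ref{cor:W}.

The framework is Wilkening's. We take from \cite{W} the weighted norms, the
homogeneity of the expansion in the $t_\ell$, the form of the residual, and
the use of two consecutive vorticity errors to control the pressure. We
prove what we need of these here. The three long parts of his argument are
replaced as follows.
\begin{enumerate}
\item Periodicity of the pressure makes each flux term an orthogonal
projection in the very norm we wish to estimate. One induction then bounds
all the terms, with no bases, matrices, or moments.
\item The boundary error is extended into the fluid by a one-line formula,
whose Hessian is bounded pointwise. The formula is a version of the classical
extension by averaging \cite{gagliardo}.
\item The pressure is tested against the Piola transform of a vector field on
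the flat channel, which is found by solving two first order ODEs per Fourier
mode. The inf-sup constant of the flat channel is known \cite{maday}, and
prescribing the curl along with the divergence is an idea from
\cite{horgan,costabel}.
\end{enumerate}
Apart from elementary facts about Sobolev spaces, we take for granted only
the existence of the Stokes flow being approximated.

\subsection{Outline}

Section~\ref{sec:setup} fixes the equations and the norms. In
section~\ref{sec:expand}, we construct the expansion and bound its terms. In
section~\ref{sec:error}, we estimate the truncation errors. In
section~\ref{sec:compare}, we check that our constants are no larger than
those of \cite{W}.

\section{The rescaled Stokes equations}\label{sec:setup}

The fluid occupies $\Omega=\{(x,y):x\in T,\ 0<y<h(x)\}$, with lower wall
$\Gamma_0$ and upper wall $\Gamma_1$. All functions are periodic in $x$, and
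those in $H^1_0(\Omega)$ vanish on both walls. We write
$\nabla_\veps=(\veps\partial_x,\partial_y)$ and
$\Delta_\veps=\veps^2\partial_x^2+\partial_y^2$. Let $u,v\in H^1(\Omega)$ and
$p\in L^2(\Omega)$ be the weak solution \cite{girault} of
\begin{equation}
\begin{gathered}
  p_x=\Delta_\veps u,\qquad p_y=\veps^2\Delta_\veps v,\qquad u_x+v_y=0,\\
  (u,v)|_{\Gamma_0}=(V_0,0),\qquad (u,v)|_{\Gamma_1}=(g,h_xg),\qquad
  g=V_1(1+\veps^2h_x^2)^{-1/2}.
\end{gathered}
\end{equation}
Every pressure is normalized to have mean zero on $\Omega$. The stream
function $\psi\in H^2(\Omega)$ satisfies $(u,v)=(\psi_y,-\psi_x)$, vanishes
on $\Gamma_0$, and equals the flux $Q$ on $\Gamma_1$. In terms of the
vorticity $\omega=-\Delta_\veps\psi$, the momentum equations read
\begin{equation}\label{eqn:CR}
  p_x=-\omega_y,\qquad p_y=\veps^2\omega_x.
\end{equation}
If $h$ is constant, the flow is Couette flow and all truncation errors
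vanish. We exclude this case, so that $r_k\le r_0<\infty$.

Let $\|\cdot\|_0$ be the norm of $L^2(\Omega)$, and define
\begin{gather*}
  a_\veps(f,\phi)=\int_\Omega f_{yy}\phi_{yy}+2\veps^2f_{xy}\phi_{xy}
  +\veps^4f_{xx}\phi_{xx},\qquad |f|_{2,\veps}^2=a_\veps(f,f),\\
  \|f\|_{1,\veps}^2=\|f\|_0^2+\|\nabla_\veps f\|_0^2,\qquad
  \|f\|_{2,\veps}^2=\|f\|_{1,\veps}^2+|f|_{2,\veps}^2.
\end{gather*}
Thus $|f|_{2,\veps}=\|\nabla_\veps^2f\|_0$, where the Hessian
$\nabla_\veps^2f$ is measured in the Frobenius norm.

We will use two elementary facts. If $f$ vanishes on one of the walls, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{eqn:poincare}
  \int_0^{h(x)}f^2\,dy\le\frac{h(x)^2}{2}\int_0^{h(x)}f_y^2\,dy.
\end{equation}
If $f\in H^2(\Omega)$ and $\phi_x,\phi_y\in H^1_0(\Omega)$, integration by
parts gives
\begin{equation}\label{eqn:swap}
  \int_\Omega f_{xx}\phi_{yy}=\int_\Omega f_{xy}\phi_{xy}
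  =\int_\Omega f_{yy}\phi_{xx},\qquad\text{hence}\qquad
  \int_\Omega\Delta_\veps f\,\Delta_\veps\phi=a_\veps(f,\phi).
\end{equation}

\section{Higher order corrections}\label{sec:expand}

\subsection{The recursion}

The coefficients $\psi^\e{2j}$ and $Q^\e{2j}$ of $\veps^{2j}$ in the
expansions of $\psi$ and $Q$ are defined for $0\le j\le k$ by
\begin{gather}
  \psi^\e{2j}_{yyyy}=-2\psi^\e{2j-2}_{xxyy}-\psi^\e{2j-4}_{xxxx},
  \label{eqn:recur}\\
  \big(\psi^\e{2j},\psi^\e{2j}_y\big)\big|_{\Gamma_0}=(0,\delta_{j0}V_0),\qquad
  \big(\psi^\e{2j},\psi^\e{2j}_y\big)\big|_{\Gamma_1}
  =\Big(Q^\e{2j},V_1\tbinom{-1/2}{j}h_x^{2j}\Big),\label{eqn:bc}\\
  \int_0^1\psi^\e{2j}_{yyy}(x,0)\,dx=0.\label{eqn:flux}
\end{gather}
Terms of negative order are zero, and $j=0$ is Reynolds' approximation. The
other coefficients are given by
$(u^\e{2j},v^\e{2j})=(\psi^\e{2j}_y,-\psi^\e{2j}_x)$ and
\begin{equation}\label{eqn:wp}
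  \omega^\e{2j}=-\psi^\e{2j}_{yy}-\psi^\e{2j-2}_{xx},\qquad
  p^\e{2j}_x=-\omega^\e{2j}_y,\qquad p^\e{2j}_y=\omega^\e{2j-2}_x.
\end{equation}
The field prescribed for $\nabla p^\e{2j}$ is curl free by (\ref{eqn:recur}).
Its integral along $\Gamma_0$ vanishes by (\ref{eqn:bc}) and
(\ref{eqn:flux}), so a periodic $p^\e{2j}$ exists. The truncation errors are
\[
  \psi_\err=\psi-\sum_{j=0}^k\veps^{2j}\psi^\e{2j},
\]
and likewise for $Q$, $u$, $v$, $\omega$, and $p$.

\subsection{Structure and size of the terms}

Put $s=y/h$ and $q_j=Q^\e{2j}/h$. Give $t_\ell$ the weight $\ell$, give $q_j$
the weight $2j$, and give $V_0$ and $V_1$ the weight $0$. A \emph{form of
weight $n$} is a finite formal sum
\begin{equation}\label{eqn:form}
  F=\sum_{z,\alpha}c_{z\alpha}(s)\,z\,t^\alpha,\qquad
  z\in\{V_0,V_1,q_0,\dots,q_k\},\qquad
  t^\alpha=t_1^{\alpha_1}t_2^{\alpha_2}\cdots,
\end{equation}
in which each product $zt^\alpha$ has total weight $n$ and each $c_{z\alpha}$
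is a rational polynomial independent of $h$, $V_0$, and $V_1$. We have
\begin{equation}\label{eqn:rules}
  h\partial_xs=-t_1s,\qquad h\partial_xq_j=-t_1q_j,\qquad
  h\partial_xt_\ell=(\ell-1)t_1t_\ell+(\ell+1)t_{\ell+1}.
\end{equation}
Hence $\partial_x(h^mF)$ is $h^{m-1}$ times a form of weight $n+1$ in the
same symbols $z$, while $\partial_y(h^mF)=h^{m-1}\partial_sF$.

It follows by induction on $j$ that
\begin{equation}\label{eqn:struc}
  \psi^\e{2j}=hF_j,\qquad F_j=G_j+(3s^2-2s^3)q_j,
\end{equation}
where $G_j$ is a form of weight $2j$ in $V_0,V_1,q_0,\dots,q_{j-1}$. Indeed,
(\ref{eqn:recur}) says that $\partial_s^4F_j$ is such a form. By
(\ref{eqn:bc}), the pair $(F_j,\partial_sF_j)$ equals $(0,\delta_{j0}V_0)$ at
$s=0$ and $(q_j,V_1\binom{-1/2}{j}t_1^{2j})$ at $s=1$. Integrating four times
in $s$ and adding a cubic gives (\ref{eqn:struc}). In particular,
$\psi^\e{2j}$ is a polynomial in $y$ with coefficients in
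$W^{2k+2-2j,\infty}(T)$, which justifies the derivatives taken in this paper.

Let $m_j$ be the coefficient of $s^3$ in $G_j$. Condition (\ref{eqn:flux}),
which determines $Q^\e{2j}$, becomes
\begin{equation}\label{eqn:orth}
  \int_0^1(m_j-2q_j)\,h^{-2}\,dx=0.
\end{equation}
We define the size $N(F)$ of a form recursively by
\begin{equation}\label{eqn:N}
  N(F)=\sum_{z,\alpha}\|c_{z\alpha}\|_{L^2(0,1)}\,N(z),\qquad
  N(V_i)=|V_i|,\qquad N(q_j)=\tfrac12N(m_j).
\end{equation}
This is a linear combination of $|V_0|$ and $|V_1|$ whose coefficients do not
depend on $h$.

\begin{lemma}\label{lem:size}
If $F$ is a form of weight $n\le2k+2$, then
$\|F/h\|_0\le\sqrt{I_1}\,N(F)\,r_k^{-n}$.
\end{lemma}

\begin{proof}
For functions $c(s)$ and $f(x)$, we have
\begin{equation}\label{eqn:product}
  \|cf/h\|_0^2=\|c\|_{L^2(0,1)}^2\int_0^1f^2h^{-1}\,dx.
\end{equation}
Since $|t_\ell|\le r_k^{-\ell}$, the lemma holds for $F$ as soon as it holds
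for each symbol $z$ in $F$. For $z=V_i$ it is an equality. For $z=q_j$,
multiply (\ref{eqn:orth}) by $Q^\e{2j}=hq_j$. The result says that
$(m_j-2q_j)/h$ is orthogonal to $q_j/h$ in $L^2(\Omega)$, so
$\|q_j/h\|_0\le\frac12\|m_j/h\|_0$. As $m_j$ contains only earlier symbols,
induction on $j$ completes the proof.
\end{proof}

The rules (\ref{eqn:rules}) produce forms $\dot F_j=h\psi^\e{2j}_{xx}$ and
$\ddot F_{j-1}=h^3\psi^\e{2j-2}_{xxxx}$, both of weight $2j+2$. Let $C_k$ be
the largest coefficient of $|V_0|$ or $|V_1|$ in the expressions
\begin{equation}\label{eqn:C}
  5N(\dot F_j)+N(\ddot F_{j-1})+6|V_1|,\qquad 0\le j\le k.
\end{equation}
The numbers $6\le C_0\le C_1\le\cdots$ are universal, and each is given by a
finite computation. Our error bound will be
\begin{equation}\label{eqn:E}
  E_k=\sqrt{I_1}\,V\Big(C_k+24\sqrt{k+1}\,\frac{\veps}{r_0}\Big)
  \Big(\frac{\veps}{r_k}\Big)^{2k+2}.
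\end{equation}

\begin{example}\label{exa:zero}
At leading order,
$F_0=V_0(s-2s^2+s^3)+V_1(s^3-s^2)+q_0(3s^2-2s^3)$. Thus $m_0=V_0+V_1$ and
$N(q_0)=V/2$. Since $-h\omega^\e0=V_0(6s-4)+V_1(6s-2)+q_0(6-12s)$,
Lemma~\ref{lem:size} gives
$\|\omega^\e0\|_0\le(2+\sqrt3)\sqrt{I_1}\,V\le4\sqrt{I_1}\,V$.
\end{example}

\section{Error analysis}\label{sec:error}

\subsection{The boundary error}

On $\Gamma_0$, both $\psi_\err$ and $\partial_y\psi_\err$ vanish. On
$\Gamma_1$, we have $\psi_\err=Q_\err$ and $\partial_y\psi_\err=\gamma$, where
\[
  \gamma(x)=V_1R(\veps^2h_x^2),\qquad
  R(\zeta)=(1+\zeta)^{-1/2}-\sum_{j=0}^k\tbinom{-1/2}{j}\zeta^j.
\]
Write $\delta=\veps/r_0$. By (\ref{eqn:hyp}),
\begin{equation}\label{eqn:slope}
  \veps|h_x|\le\delta\le\tfrac13,\qquad
  \veps^2|hh_{xx}|\le2\delta^2\le\tfrac29.
\end{equation}

\begin{lemma}\label{lem:lift}
There is a function $\chi\in H^2(\Omega)$ with $(\chi,\chi_y)=(0,0)$ on
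$\Gamma_0$ and $(\chi,\chi_y)=(0,\gamma)$ on $\Gamma_1$ such that
\[
  \sqrt2\,|\chi|_{2,\veps}\le
  \sqrt{I_1}\,|V_1|\big(6+24\sqrt{k+1}\,\delta\big)\delta^{2k+2}.
\]
\end{lemma}

\begin{proof}
The function $\gamma$ is periodic and Lipschitz. Let $M_0=\|\gamma\|_\infty$
and $M_1=\veps\|h\gamma'\|_\infty$, and set
\begin{equation}
  \chi=s^2w,\qquad w=\frac1\veps\int_x^\xi\gamma(x')\,dx',\qquad
  \xi=x+\veps\big(y-h(x)\big).
\end{equation}
The boundary conditions hold because $s=0$ on $\Gamma_0$, while $s=1$ and
$\xi=x$ on $\Gamma_1$. With $\mb n=(1-\veps h_x,1)$ and $\mb e=(1,0)$, we
compute
\begin{gather*}
  \nabla_\veps w=\gamma(\xi)\mb n-\gamma(x)\mb e,\qquad
  \nabla_\veps^2w=\veps\gamma'(\xi)\,\mb n\otimes\mb n
  -\big(\veps^2h_{xx}\gamma(\xi)+\veps\gamma'(x)\big)\,\mb e\otimes\mb e,\\
  h\nabla_\veps(s^2)=2s(-\veps sh_x,1),\qquad
  h^2\nabla_\veps^2(s^2)=\begin{pmatrix}
  \veps^2s^2(6h_x^2-2hh_{xx})&-4\veps sh_x\\-4\veps sh_x&2\end{pmatrix}.
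\end{gather*}
By (\ref{eqn:slope}), $|\mb n|\le\frac53$. Also $h(\xi)\ge\frac23h(x)$, since
$|\xi-x|\le\veps h(x)$. Therefore
\begin{gather*}
  |w|\le(1-s)hM_0,\qquad |\nabla_\veps w|\le\tfrac83M_0,\qquad
  h|\nabla_\veps^2w|\le\tfrac29M_0+\tfrac{31}6M_1,\\
  h|\nabla_\veps(s^2)|\le\tfrac{17}8s,\qquad h^2|\nabla_\veps^2(s^2)|\le3.
\end{gather*}
The product rule now gives
\[
  h|\nabla_\veps^2\chi|\le\big(3(1-s)+\tfrac{34}3s+\tfrac29s^2\big)M_0
  +\tfrac{31}6M_1\le(3+9s)M_0+6M_1.
\]
Since $\int_0^1(3+9s)^2\,ds=63$, it follows from (\ref{eqn:product}) that
$|\chi|_{2,\veps}\le\sqrt{I_1}\,(8M_0+6M_1)$.

It remains to bound $M_0$ and $M_1$. Let
$b=\big|\binom{-1/2}{k+1}\big|=\prod_{i=1}^{k+1}\frac{2i-1}{2i}$. Then
$b\le\frac12$ and $b^2\le\prod_{i=1}^{k+1}\frac{2i-1}{2i+1}=\frac1{2k+3}$.
For $\zeta\ge0$, Taylor's theorem gives $|R(\zeta)|\le b\zeta^{k+1}$ and
$|R'(\zeta)|\le(k+1)b\zeta^k$. Using (\ref{eqn:slope}) again,
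\[
  M_0\le\tfrac12|V_1|\delta^{2k+2},\qquad
  M_1\le4(k+1)b|V_1|\delta^{2k+3}\le\sqrt{8(k+1)}\,|V_1|\delta^{2k+3}.
  \qedhere
\]
\end{proof}

\subsection{Stream function, flux, velocity, and vorticity}

Multiplying (\ref{eqn:wp}) by $\veps^{2j}$, summing, and subtracting from
$\omega=-\Delta_\veps\psi$ and (\ref{eqn:CR}), we obtain the truncation error
equations
\begin{gather}
  \omega_\err=-\Delta_\veps\psi_\err-\veps^{2k+2}\psi^\e{2k}_{xx},
  \label{eqn:werr}\\
  \partial_xp_\err=-\partial_y\omega_\err,\qquad
  \partial_yp_\err=\veps^2\partial_x\tilde\omega,\qquad
  \tilde\omega:=\omega_\err+\veps^{2k}\omega^\e{2k}.\notag
\end{gather}
The last line means that for all $\tilde u,\tilde v\in H^1_0(\Omega)$,
\begin{equation}\label{eqn:weak}
  \int_\Omega p_\err\,(\tilde u_x+\tilde v_y)
  =\int_\Omega-\omega_\err\,\tilde u_y+\veps^2\tilde\omega\,\tilde v_x.
\end{equation}
We will use (\ref{eqn:weak}) twice: once here and once for the pressure.

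\begin{prop}\label{prop:energy}
The four quantities in {\rm(\ref{eqn:four})} are at most $E_k$.
\end{prop}

\begin{proof}
Let $\phi=\psi_\err-\chi$. It is constant on each wall and $\phi_y$ vanishes
there, so $\phi_x,\phi_y\in H^1_0(\Omega)$. Take
$(\tilde u,\tilde v)=(\phi_y,-\phi_x)$ in (\ref{eqn:weak}). The pressure
drops out, and (\ref{eqn:werr}), (\ref{eqn:wp}), and (\ref{eqn:swap}) give
\begin{align*}
  a_\veps(\psi_\err,\phi)
  &=-\veps^{2k+2}\int_\Omega\psi^\e{2k}_{xx}\Delta_\veps\phi
    +\big(\psi^\e{2k}_{yy}+\psi^\e{2k-2}_{xx}\big)\phi_{xx}\\
  &=-\veps^{2k+2}\int_\Omega\psi^\e{2k}_{xx}\big(2\phi_{yy}+\veps^2\phi_{xx}\big)
    +\psi^\e{2k-2}_{xxxx}\,(\phi-Q_\err).
\end{align*}
In the last term we integrated by parts twice in $x$. No boundary terms
appear, since $\Gamma_0$ is horizontal and $\phi-Q_\err=\phi_x=0$ on
$\Gamma_1$. Two applications of (\ref{eqn:poincare}) give
$\|h^{-2}(\phi-Q_\err)\|_0\le\frac12\|\phi_{yy}\|_0$. Hence
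\[
  |a_\veps(\psi_\err,\phi)|\le\big(\sqrt5A+\tfrac12B\big)|\phi|_{2,\veps},\qquad
  A=\veps^{2k+2}\|\dot F_k/h\|_0,\quad
  B=\veps^{2k+2}\|\ddot F_{k-1}/h\|_0.
\]
With respect to $a_\veps$, the component of $\psi_\err=\phi+\chi$ along
$\phi$ thus has length at most $\sqrt5A+\frac12B$. Its component orthogonal
to $\phi$ is the same as that of $\chi$. Consequently
$|\psi_\err|_{2,\veps}\le\sqrt5A+\frac12B+|\chi|_{2,\veps}$, and
\begin{equation}\label{eqn:energy}
  \sqrt2\,|\psi_\err|_{2,\veps}+A\le5A+B+\sqrt2\,|\chi|_{2,\veps}\le E_k
\end{equation}
by Lemmas~\ref{lem:size} and~\ref{lem:lift}, the definition of $C_k$, and
$\delta\le\veps/r_k$.

Each quantity in (\ref{eqn:four}) is at most the left side of
(\ref{eqn:energy}). For the vorticity, use (\ref{eqn:werr}) and
$\|\Delta_\veps f\|_0\le\sqrt2\,|f|_{2,\veps}$. For the stream function,
apply (\ref{eqn:poincare}) to $\psi_\err$ and to its gradient to get
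$\|\psi_\err\|_{2,\veps}^2\le(\frac14+\frac12+1)|\psi_\err|_{2,\veps}^2$. The
square of the velocity norm is
$\|\psi_\err\|_{2,\veps}^2-\|\psi_\err\|_0^2$. Finally,
$Q_\err=\int_0^h(h-y)\,\partial_y^2\psi_\err\,dy$ for almost every $x$. Thus
$3Q_\err^2\le\int_0^h(\partial_y^2\psi_\err)^2\,dy$, and we integrate in $x$.
\end{proof}

\subsection{Pressure}

We first solve the divergence equation on the flat channel
$S=T\times(0,1)$, with coordinates $(x,s)$ and $L^2$ norm $\|\cdot\|_S$.

\begin{lemma}\label{lem:div}
If $P\in L^2(S)$ has mean zero, there are $U,W\in H^1_0(S)$ such that
$U_x+W_s=P$ and $\|\nabla U\|_S^2+\|\nabla W\|_S^2\le\frac94\|P\|_S^2$.
\end{lemma}

\begin{proof}
By Parseval's identity, it suffices to treat a single mode
$P(s)e^{i\kappa x}$ with $\kappa\in2\pi\mathbb{Z}$; we then sum over the
modes and take real parts. Norms and inner products below are those of
$L^2(0,1)$. If $\kappa=0$, take $U=0$ and $W=\int_0^sP$.

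Otherwise, let $c=\cosh\kappa(s-\frac12)$ and $d=\sinh\kappa(s-\frac12)$.
These functions are orthogonal. Since $\|c\|^2-\|d\|^2=1$ and
$\|c\|^2+\|d\|^2=\kappa^{-1}\sinh\kappa\ge9$, we have
$\|d\|^2\le\|c\|^2\le\frac54\|d\|^2$. By Bessel's inequality,
\[
  Z=-\frac{(P,d)}{\|c\|^2}\,c-\frac{(P,c)}{\|d\|^2}\,d
  \qquad\text{satisfies}\qquad \|Z\|^2\le\tfrac54\|P\|^2.
\]
Moreover, $P\pm Z$ is orthogonal to $c\pm d=e^{\pm\kappa(s-1/2)}$. The
solutions of
\[
  f_\pm'\pm\kappa f_\pm=P\pm Z,\qquad f_\pm(0)=0,
\]
therefore vanish at $s=1$ as well, and so
$\|f_\pm'\|^2+\kappa^2\|f_\pm\|^2=\|P\pm Z\|^2$. Define $U$ and $W$ by
$W\pm iU=f_\pm$. Averaging the two differential equations gives
$i\kappa U+W'=P$. Averaging the two norm identities gives
\[
  \|U'\|^2+\|W'\|^2+\kappa^2\big(\|U\|^2+\|W\|^2\big)
  =\|P\|^2+\|Z\|^2\le\tfrac94\|P\|^2.\qedhere
\]
\end{proof}

We can now state and prove the main result.

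\begin{theorem}\label{thm:main}
Assume {\rm(\ref{eqn:hyp})}, and let $E_k$ be given by {\rm(\ref{eqn:E})}.
Then the four quantities in {\rm(\ref{eqn:four})} are at most $E_k$, and
\begin{equation}\label{eqn:p}
  \|p_\err\|_0\le\tfrac32\,h_0^{-3/2}\,(r_k^2+4)\,E_k.
\end{equation}
\end{theorem}

\begin{proof}
Only (\ref{eqn:p}) remains to be proved. Write $r=r_k$. We claim that
\begin{equation}\label{eqn:prev}
  \veps^2\|\tilde\omega\|_0\le r^2E_k.
\end{equation}
If $k\ge1$, then $\tilde\omega$ is the vorticity error at order $2k-2$. So
$\|\tilde\omega\|_0\le E_{k-1}$ by Proposition~\ref{prop:energy}, and
$\veps^2E_{k-1}\le r^2E_k$ because $C_{k-1}\le C_k$ and $r_k\le r_{k-1}$. If
$k=0$, Example~\ref{exa:zero} and $C_0\ge6$ give
$\veps^2\|\omega^\e0\|_0\le\frac23r^2E_0$, while
$\veps^2\|\omega_\err\|_0\le\frac19r^2E_0$. This proves (\ref{eqn:prev}).

Let $P(x,s)=p_\err(x,sh(x))-\mu$, where the constant $\mu$ is chosen so that
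$P$ has mean zero on $S$. Since $p_\err$ has mean zero on $\Omega$ and
$h\le1$,
\[
  \|p_\err\|_0\le\|p_\err-\mu\|_0\le\|P\|_S.
\]
Take $U$ and $W$ from Lemma~\ref{lem:div} and form the Piola transform
\[
  \tilde u=U/h,\qquad \tilde v=W+sh_xU/h.
\]
These functions belong to $H^1_0(\Omega)$ because $h_x$ is Lipschitz. By the
chain rule,
\begin{gather*}
  \tilde u_x+\tilde v_y=P/h,\qquad h^2\tilde u_y=U_s,\\
  h^2\tilde v_x=h^2W_x+shh_x(U_x-W_s)+s(hh_{xx}-2h_x^2)U-s^2h_x^2U_s.
\end{gather*}
The left side of (\ref{eqn:weak}) is therefore $\|P\|_S^2$. On the right
side we use $\|\omega_\err\|_0\le E_k$, (\ref{eqn:prev}), and
$\|f/h^2\|_0\le h_0^{-3/2}\|f\|_S$. Since $|h_x|\le r^{-1}$ and
$|hh_{xx}|\le2r^{-2}$, we find
\[
  \|P\|_S^2\le h_0^{-3/2}E_k\Big(r^2\|W_x\|_S+r\|U_x\|_S+r\|W_s\|_S
  +4\|U\|_S+2\|U_s\|_S\Big).
\]
As $U$ vanishes at $s=0$ and $s=1$, we have $\|U\|_S\le\pi^{-1}\|U_s\|_S$, so
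the last two terms sum to at most $4\|U_s\|_S$. By the Cauchy--Schwarz
inequality and Lemma~\ref{lem:div}, the expression in parentheses is at most
$(r^4+2r^2+16)^{1/2}\cdot\frac32\|P\|_S\le\frac32(r^2+4)\|P\|_S$.
\end{proof}

\section{Comparison of the constants}\label{sec:compare}

Theorem~\ref{thm:main} already gives bounds of the type (\ref{eqn:star}) and
(\ref{eqn:p:W}) with computable universal constants. To obtain the particular
constants of \cite{W}, we only need to write their definition
\cite[section~4.4]{W} in our notation.

There, the coefficients $c_{z\alpha}$ of $\dot F_j$ and $\ddot F_{j-1}$ are
stored in one matrix for each symbol $z$. The matrix has a column for each of
the $d_z$ monomials $t^\alpha$ of the appropriate weight, and this column
holds the coordinates of $c_{z\alpha}$ in the orthonormal Legendre basis of
$L^2(0,1)$. The matrix contributes $\sqrt{d_z}$ times its Frobenius norm,
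multiplied by $|V_i|$ if $z=V_i$ and by
$\kappa_0^\e{2\ell}|V_0|+\kappa_1^\e{2\ell}|V_1|$ if $z=q_\ell$. The recursion
defining the latter quantity is the recursion (\ref{eqn:N}) for $N(q_\ell)$.
In other words, \cite{W} uses
\[
  N^*(F)=\sum_zN(z)\Big(d_z\sum_\alpha\|c_{z\alpha}\|_{L^2(0,1)}^2\Big)^{1/2}
\]
where we use $N(F)$. The numbers called $K_i^\e{2j}$ and
$\widetilde K_i^\e{2j-2}$ there are the coefficients of $|V_i|$ in
$N^*(\dot F_j)$ and $N^*(\ddot F_{j-1})$. Finally, $\rho_k^{-2k-2}$ is defined
to be the largest coefficient of $|V_0|$ or $|V_1|$ in
\begin{equation}\label{eqn:rho}
  5N^*(\dot F_j)+N^*(\ddot F_{j-1})+\tfrac{15}2|V_1|,\qquad 0\le j\le k,
\end{equation}
and $\theta_k=15\rho_k^{2k+2}\big(\frac{85}{16}+\frac{20}3k\big)^{1/2}$. The
table of $\rho_k$ and $\theta_k$ in \cite{W} evaluates these formulas for
$k\le25$.

\begin{corollary}[Wilkening's theorem]\label{cor:W}
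Assume {\rm(\ref{eqn:hyp})}. With these $\rho_k$ and $\theta_k$, the four
quantities in {\rm(\ref{eqn:four})} are at most $(*)$, and
{\rm(\ref{eqn:p:W})} holds.
\end{corollary}

\begin{proof}
The Cauchy--Schwarz inequality gives $N\le N^*$. Comparing (\ref{eqn:C}) with
(\ref{eqn:rho}), we get $C_k\le\rho_k^{-2k-2}$. Also
$24\sqrt{k+1}\le\theta_k\rho_k^{-2k-2}$, $r_k\le r_0$, and $I_1\le I_3$. Hence
$E_k\le(*)$. For the pressure, note that
\[
  \tfrac94(r+r^{-1})^2-\tfrac32(r^2+4)
  =\tfrac34(r-r^{-1})^2+\tfrac32r^{-2}>0.\qedhere
\]
\end{proof}

\begin{example}
Differentiating the formula in Example~\ref{exa:zero}, we find
\begin{align*}
  \dot F_0={}&V_0\big[(6s^3-4s^2)t_1^2+(4s^2-4s^3)t_2\big]
  +V_1\big[(6s^3-2s^2)t_1^2+(2s^2-4s^3)t_2\big]\\
  &+q_0\big[(18s^2-24s^3)t_1^2+(12s^3-12s^2)t_2\big].
\end{align*}
Thus $N^*(\dot F_0)\approx2.49|V_0|+3.67|V_1|$, which reproduces the values
$\rho_0\approx0.197$ and $\theta_0\approx1.34$ in \cite{W}. In comparison,
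$N(\dot F_0)\le2.45|V_0|+3.51|V_1|$, so $C_0\le23.6$ and
$C_0^{-1/2}\ge0.205$.
\end{example}

\section{Discussion}

Since $\veps/r_0\le1/3$, our bound satisfies
\[
  E_k\le\big(C_k+8\sqrt{k+1}\big)\sqrt{I_1}\,V\,(\veps/r_k)^{2k+2}.
\]
The geometry therefore enters the estimates for the stream function, flux,
velocity, and vorticity through $r_k$ and $I_1$ alone. The moment $I_3$ in
(\ref{eqn:star}) arises in \cite{W} from measuring the boundary error on the
horizontal scale $\veps$ everywhere. The function $\chi$ in
Lemma~\ref{lem:lift} works on the local scale $\veps h(x)$ instead.

The pressure bound still contains the factor $h_0^{-3/2}$, which was not seen
in the computations of \cite{W}. We have not tried to remove it, nor have we
addressed the question, raised there, of whether the expansion diverges for
analytic $h$.

\end{document}
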